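# On the Kaluza–Klein gap of supersymmetric AdS₂ flux vacua

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove an inequality for the Kaluza–Klein gap of supersymmetric AdS₂ vacua of type II supergravity. It allows for arbitrary warping, fluxes, D-branes and orientifold planes, and assumes nothing about domain walls or the UV cutoff. Scale separation at weak orientifold backreaction is possible only if the electric NSNS flux and the Kaluza–Klein electric field together saturate a BPS bound. When both fields vanish and the sources are smooth, there is a mode with exactly $m^2L^2=2$, followed by an infinite tower. Spin(7) and Calabi–Yau fourfold orientifolds are excluded as well. In the orientifolds that do achieve scale separation, including the recently constructed examples, we show that fundamental strings become extremal particles.

## 1 Introduction

String theory is formulated in ten dimensions, so a lower-dimensional description of one of its vacua makes sense only if the remaining dimensions are small. For an anti-de Sitter vacuum of radius $L$ and lightest Kaluza–Klein (KK) mass $m_{KK}$, this is the requirement of scale separation,

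$$\lambda_1\equiv m_{KK}^2L^2\gg1 .\tag{1.1}$$

Candidates exist in four and three dimensions [4, 5], while swampland arguments disfavour vacua with many supercharges [6, 7]. A review is given in [8].

In two dimensions, a search among source-free type IIA solutions found no example [3]. Cribiori, Farakos and Liatsos [1] then argued that AdS₂ flux vacua with at least two supercharges are never scale-separated. They assume that a fundamental BPS domain wall exists, and that the scale of its gravitational backreaction bounds the UV cutoff. Their argument was extended to higher dimensions in [9]. They left open vacua with one supercharge and suggested Spin(7) orientifolds as a place to look; Spin(7) compactifications were later studied in [10].

More recently, Tringas and Wrase [2] constructed supersymmetric AdS₂ vacua with smeared O-planes that do satisfy (1.1). Hence no unconditional bound on $m_{KK}L$ can hold. Neither work determines which vacua admit a large gap, or whether the domain walls assumed in [1] must exist.

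Here we address both questions in ten dimensions. For smooth sources, our result implies

$$(\lambda_1-8)\,(1-\mathfrak e^2)\le 2+\tau .\tag{1.2}$$

The number $\tau$ is the net negative tension density in AdS units. The number $\mathfrak e\in[0,1]$ measures the electric NSNS flux on one-cycles together with the KK electric field, and it equals one when they saturate a BPS bound. We also give a sharper version that includes localized sources. Finally, we show that in any orientifold the largest charge-to-mass ratio of a closed string lies between $\mathfrak e$ and $1$. Thus a large gap forces the existence of asymptotically extremal particles.

Several ingredients come from earlier work. The ten-dimensional bilinear equations are due to Tomasiello [11]. Without a KK electric field, their AdS₂ form was obtained by Legramandi, Macpherson and Passias [12]. Hai and Kamal [13] used a spinor bilinear as a KK eigenfunction to bound the gap of AdS₅ vacua, and the integrated Einstein equation was applied to scale separation in [14]. The spectral bounds below and their link to extremal strings are, to our knowledge, new.

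## 2 The main argument

In this section we state the assumptions, list the identities that follow from supersymmetry, and derive the inequality. The identities themselves are proved in section 3.

We work in the string frame of type IIB or (massive) IIA supergravity, with the standard near-horizon ansatz [15],

$$ds^2=w\,ds_2^2+g_{mn}Dx^mDx^n,\qquad H=\mathrm{vol}_2\wedge H_1+H_3,\tag{2.1}$$

where $Dx^m=dx^m+\xi^m\mathcal A$ and $d\mathcal A=\mathrm{vol}_2$. The metric $ds_2^2$ is that of unit-radius AdS₂, so $w=L^2$ in the absence of warping. The internal space $M$ is compact and connected; for an orientifold it is the covering space. The vector $\xi$, which may vanish, preserves all fields and describes a KK electric field. The one-form $H_1$ is the electric NSNS flux. The dilaton $\phi$ and the RR fluxes are arbitrary, subject to the AdS₂ symmetry.

We make two assumptions.

1. There is a globally defined Killing spinor.
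2. The only sources are spacetime-filling D-branes and O-planes. They may have a smooth density of any profile. If they are localized, we remove tubes around them, so that $M$ has a boundary. The tubes are chosen invariant under $\xi$ and under the isometries generated by the supercharges.

The KK masses are defined, as usual [16], by the massless ten-dimensional wave operator. On $\xi$-invariant functions it reduces to

$$\mathcal L\psi=-e^{2\phi}\nabla^m\big(e^{-2\phi}w\,\nabla_m\psi\big),\tag{2.2}$$

with Neumann conditions on $\partial M$. We denote the eigenvalues $m^2L^2$ by $0=\lambda_0<\lambda_1\le\lambda_2\le\dots$. They do not depend on a choice of two-dimensional frame.

Let $\langle\,\cdot\,\rangle$ be the normalized average with measure $e^{-2\phi}\mathrm{vol}_8$, and let $\int_\partial$ be the boundary integral with the same weight and normalization. For one-forms and vectors we set

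$$(\beta,\beta')=\langle w\,\beta\cdot\beta'\rangle,\qquad \|\beta\|^2=(\beta,\beta),\qquad N^2=\langle w^2\rangle .\tag{2.3}$$

We split the electric flux into exact and co-closed parts,

$$H_1=db+\gamma,\qquad (\gamma,d\psi)=0\ \text{ for all }\psi .\tag{2.4}$$

With $\langle b\rangle=0$ this splitting is unique, and therefore $\xi$-invariant. Supersymmetry implies that $s\equiv\xi\cdot H_1$ is a constant, which vanishes in every orientifold. We define

$$\mathfrak e^2=\frac{\|\gamma\|^2+\|\xi\|^2-s^2}{N^2},\qquad \mathfrak b^2=\frac{\|db\|^2}{N^2}.\tag{2.5}$$

In particular, $\mathfrak e=0$ if $\xi=0$ and $H_1$ is exact.

We will show that the Killing spinor provides a $\xi$-invariant function $y$ and one-form $\alpha$ such that

$$\alpha=H_1+dy,\tag{2.6a}$$

$$e^{2\phi}\nabla^m\big(e^{-2\phi}w\,\alpha_m\big)=-2y,\tag{2.6b}$$

$$y^2+w|\alpha|^2+w|\xi|^2=w^2+s^2 .\tag{2.6c}$$

Neither the RR fluxes nor their sources appear in these equations. The sources enter only through the Einstein equation, which gives

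$$\mathfrak b^2\le2+\tau ,\tag{2.7}$$

with $\tau$ defined in (3.7). For localized sources we need one more parameter. Let $n$ be the outward unit normal, and let $\nu$ be the smallest number such that

$$\Big|\int_\partial\psi\,w\,\alpha\cdot n\Big|\le\nu N\big(\|d\psi\|^2+4\langle\psi\rangle^2\big)^{1/2}\quad\text{for all }\psi .\tag{2.8}$$

It is finite by the trace theorem, and it vanishes when $M$ has no boundary.

**Main inequality.** *Every vacuum satisfying assumptions 1 and 2 has either $\lambda_1\le2$ or*

$$\sqrt{1-\mathfrak e^2}\ \le\ \mathfrak b\,\frac{\sqrt{\lambda_1+4}}{\lambda_1-2}\ +\ \nu\,\sqrt{1+\frac{\lambda_1(\lambda_1+1)}{(\lambda_1-2)^2}}\ .\tag{2.9}$$

To prove it, use (2.4) and (2.6a) to write $\alpha=dZ+\gamma$, with $Z=b+y-\langle y\rangle$. The two terms are orthogonal, so the average of (2.6c) gives

$$1-\mathfrak e^2=a_0^2+a_1^2+a_2^2,\tag{2.10}$$

where

$$a_0=\frac{|\langle y\rangle|}{N},\qquad a_1=\frac{\big(\langle y^2\rangle-\langle y\rangle^2\big)^{1/2}}{N},\qquad a_2=\frac{\|dZ\|}{N}.$$

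Multiplying (2.6b) by a function $\psi$ and integrating by parts, we find

$$(dZ,d\psi)=2\langle y\psi\rangle+\int_\partial\psi\,w\,\alpha\cdot n .\tag{2.11}$$

We use this with $\psi=1$ and with $\psi=Z$, together with (2.8) and the Poincaré inequality $\lambda_1\langle Z^2\rangle\le\|dZ\|^2$. We also apply the Poincaré inequality to $y-\langle y\rangle$, whose differential is $dZ-db$. The three results are

$$a_0\le\nu,\qquad a_2\le\frac{2a_1}{\sqrt{\lambda_1}}+\nu,\qquad \sqrt{\lambda_1}\,a_1\le a_2+\mathfrak b .\tag{2.12}$$

For $\lambda_1>2$, the last two combine into

$$a_1\le\frac{\sqrt{\lambda_1}\,(\mathfrak b+\nu)}{\lambda_1-2},\qquad a_2\le\frac{2\mathfrak b+\lambda_1\nu}{\lambda_1-2}.\tag{2.13}$$

Inserting these bounds in (2.10) and using the triangle inequality in $\mathbb R^3$ proves (2.9).

The coefficient of $\nu$ in (2.9) is less than $2$ for $\lambda_1\ge6$, and $(\lambda_1-2)^2/(\lambda_1+4)>\lambda_1-8$. Together with (2.7), this gives

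$$\sqrt{1-\mathfrak e^2}\le\sqrt{\frac{2+\tau}{\lambda_1-8}}+2\nu\qquad(\lambda_1>8),\tag{2.14}$$

which yields (1.2) for $\nu=0$. We draw four consequences.

**(i) No electric NSNS or KK field.** Let $H_1=0$ and $\xi=0$. If $M$ has no boundary, (2.6a) and (2.6b) give

$$\mathcal Ly=2y .\tag{2.15}$$

By (2.6c), $y$ cannot vanish identically. Hence $m^2L^2=2$ is an exact eigenvalue, whatever the RR fluxes and sources are. This mode is followed by an infinite tower,

$$\sqrt{\lambda_k}\le350\,\kappa\,(k+1),\qquad\kappa=\langle w^4\rangle/\langle w^2\rangle^2 ,\tag{2.16}$$

as we show in appendix B. The bound (2.16) also holds for the orientifold-even modes alone. With localized sources, (2.9) gives $\lambda_1<6$ whenever $\nu\le1/2$, and $\lambda_1\le2+O(\nu)$ for small $\nu$. None of these statements depends on $\tau$.

**(ii) Exact electric flux.** Let $\xi=0$ and let $H_1$ be exact, so that $\mathfrak e=0$. If $M$ has no boundary and $\lambda_1>2$, then $(\lambda_1-2)^2\le(2+\tau)(\lambda_1+4)$. Therefore

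$$\lambda_1\le3+\sqrt{13}\quad(\tau\le0),\qquad\qquad\lambda_1\le10+\tau\quad(\tau>0).\tag{2.17}$$

The first bound covers all such solutions without O-planes. With localized sources and $\nu\le1/4$, (2.14) gives $\lambda_1\le16+4\tau$.

**(iii) Co-closed electric flux.** Let $M$ have no boundary and let $db=0$, as happens for homogeneous solutions. Then $dZ=dy$ and (2.15) holds again. Either $2$ is an eigenvalue, or $y\equiv0$ and $\mathfrak e=1$ exactly.

**(iv) The general case.** Along any family of vacua with $\lambda_1\to\infty$, $\tau/\lambda_1\to0$ and $\nu\to0$, one has $\mathfrak e\to1$.

The conditions $\tau/\lambda_1\to0$ and $\nu\to0$ are our definition of weak backreaction. The following estimates explain the name and are not used in any proof. The ratio $\tau/\lambda_1$ is the negative tension density in KK units. It sets the size of the warping sourced by the O-planes, and it is the expansion parameter around a smeared solution [17]. As for $\nu$, in an orientifold the one-form $\alpha$ is odd, so the constant part of $\psi$ drops out of the left-hand side of (2.8). For tubes of radius $r$ and codimension $c\ge3$ in a space of size $R$, the bound $|\alpha|\le\sqrt w$ then gives $\nu^2\lesssim(r/R)^c$, the fraction of the volume that was removed.

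## 3 Ten-dimensional supergravity analysis

We now derive (2.6) and (2.7), and then identify the particles that become extremal when $\mathfrak e\to1$.

### 3.1 Killing spinor bilinears

A Killing spinor is a pair of Majorana–Weyl spinors $(\epsilon_1,\epsilon_2)$. The vectors $K_i^M\propto\bar\epsilon_i\Gamma^M\epsilon_i$ are null and future-directed. Setting $K=\frac12(K_1+K_2)$ and $\tilde K=\frac12(K_1-K_2)$, the supersymmetry equations imply [11]

$$K\ \text{is a Killing vector},\qquad d\tilde K=\iota_KH .\tag{3.1}$$

We also need a conservation law. A combination of the gravitino and dilatino variations contains no RR fields,

$$\Big(\Gamma^M\nabla_M-\Gamma^M\partial_M\phi\mp\tfrac1{24}H_{MNP}\Gamma^{MNP}\Big)\epsilon_{1,2}=0 .$$

Contract this with $\bar\epsilon_i$. Since $\bar\epsilon_i\Gamma^{MNP}\epsilon_i=0$ for a commuting Majorana–Weyl spinor, we obtain

$$\nabla_M\big(e^{-2\phi}K_i^M\big)=0,\qquad i=1,2 .\tag{3.2}$$

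The AdS₂ isometries of (2.1) are labelled by the three solutions of $\nabla_\mu\nabla_\nu f=g_{2\,\mu\nu}f$. They read $J_f=k+f\xi$, where $k$ is the horizontal lift of the AdS₂ Killing vector defined by $\iota_k\mathrm{vol}_2=-df$. In appendix A we show that Killing spinors come in $\xi$-invariant doublets, whose bilinears can be normalized to

$$K=k+f\xi,\qquad \tilde K=-\big(y\,df+s\,k^\flat+f\alpha\big).\tag{3.3}$$

Here $k^\flat$ is lowered with $g_2$, and $\alpha=\alpha_mDx^m$. At this stage $y$, $s$ and $\alpha$ are arbitrary $\xi$-invariant fields on $M$.

For a single real spinor in the doublet, we can choose Poincaré coordinates such that

$$ds_2^2=\frac{-dt^2+dz^2}{z^2},\qquad\mathrm{vol}_2=\frac{dt\wedge dz}{z^2},\qquad f=\frac1z,\qquad k^\flat=-\frac{dt}{z^2}.$$

With respect to $g_2$, one has $|df|^2=f^2$, $|k|^2=-f^2$, $k\cdot df=0$ and $\Box_2f=2f$.

The terms of $d\tilde K=\iota_KH$ with exactly one AdS₂ leg are

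$$-df\wedge(\alpha-dy)-ds\wedge k^\flat=-df\wedge H_1 .$$

They imply that $s$ is constant and that (2.6a) holds. Next, the two null conditions are equivalent to $K\cdot\tilde K=0$ and $K^2+\tilde K^2=0$, that is

$$s=\xi\cdot\alpha,\qquad -w+|\xi|^2+\frac{y^2-s^2}{w}+|\alpha|^2=0 .\tag{3.4}$$

The first equation identifies $s$ with $\xi\cdot H_1$, and the second is (2.6c). Finally, the ten-dimensional volume form is $w\,\mathrm{vol}_2\wedge\mathrm{vol}_8$, so the conservation of $e^{-2\phi}\tilde K$ reads

$$\frac yw\,\Box_2f+\frac fw\,e^{2\phi}\nabla^m\big(e^{-2\phi}w\,\alpha_m\big)=0 .\tag{3.5}$$

This is (2.6b). For $\xi=0$, equations (2.6a) and (2.6c) agree with eq. (2.10a) of [12], where $y=e^{2A}\cos\beta$ and $\alpha=e^A\sin\beta\,V$.

Since $K_1$ and $K_2$ are future-directed, $|s|\le w$. Together with $|\gamma|^2+|\xi|^2\ge2|\xi\cdot\gamma|=2|s|$, this shows that $\mathfrak e^2\ge0$, while (2.10) shows that $\mathfrak e^2\le1$. An orientifold projection exchanges $\epsilon_1$ and $\epsilon_2$, so it reverses $\tilde K$. Hence $y$ and $\alpha$ are odd under the involution, and $s=0$.

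### 3.2 The Einstein equation

In the democratic formulation, the string-frame Einstein equation is [18]

$$R_{MN}+2\nabla_M\nabla_N\phi-\tfrac12\iota_MH\cdot\iota_NH-\tfrac14e^{2\phi}\iota_MF\cdot\iota_NF=\text{sources}.$$

Along the horizontal AdS₂ directions, the four terms on the left equal $g_{2\,\mu\nu}$ times

$$-1-\tfrac12\nabla^2w+\frac{|\xi|^2}{2w},\qquad \nabla w\cdot\nabla\phi,\qquad\frac{|H_1|^2}{2w},\qquad\tfrac14w\,e^{2\phi}|F_{\rm int}|^2 ,$$

where $|F_{\rm int}|^2\ge0$ is the sum of squares of the internal RR forms. Therefore

$$e^{2\phi}\nabla^m\big(e^{-2\phi}\nabla_mw\big)+2=\frac{|H_1|^2+|\xi|^2}{w}+\tfrac12w\,e^{2\phi}|F_{\rm int}|^2+\varrho .\tag{3.6}$$

The source term $\varrho$ is $\kappa_{10}^2we^\phi$ times the tension density. It is positive for D-branes and negative for O-planes. We define

$$\tau N^2=-\langle w^2\varrho\rangle+\int_\partial w^2\,n\cdot\nabla w ,\tag{3.7}$$

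where the second term measures the sources inside the tubes by Gauss's law. Multiplying (3.6) by $w^2$ and averaging gives

$$\|H_1\|^2+\|\xi\|^2+2\|dw\|^2+\tfrac12\big\langle w^3e^{2\phi}|F_{\rm int}|^2\big\rangle=(2+\tau)N^2 .\tag{3.8}$$

Since $\|H_1\|^2=\|db\|^2+\|\gamma\|^2$, this proves (2.7).

### 3.3 Fundamental strings as BPS particles

In this subsection we take $s=0$, which covers all orientifolds and all vacua with $\xi=0$. We use global coordinates, with $ds_2^2=(-dt^2+d\chi^2)/\cos^2\chi$ and $\mathcal A=-\tan\chi\,dt$.

Consider a classical closed string of tension $T_F$, initially at rest at one point of AdS₂. It lies along a loop $x(\sigma)$ in $M$ and carries an internal momentum density $p$, subject to the constraint $p\cdot x'=0$. The lapse of (2.1) is $\sqrt w/\cos\chi$, the shift is $-\xi\tan\chi$, and the electric part of the $B$-field is $\mathcal A\wedge H_1$. With a suitable orientation of the loop, the Nambu–Goto Hamiltonian is

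$$E=\frac{\mathcal M+\mathcal Q\sin\chi}{\cos\chi},\tag{3.9}$$

where

$$\mathcal M=\oint d\sigma\,\sqrt w\,\sqrt{|p|^2+T_F^2|x'|^2},\qquad \mathcal Q=\oint d\sigma\,\big(\xi\cdot p+T_FH_1\cdot x'\big).\tag{3.10}$$

This is the energy of a charged particle of mass $\mathcal M/L$. For $|\mathcal Q|\le\mathcal M$, its infimum over $\chi$ is $\sqrt{\mathcal M^2-\mathcal Q^2}$. Let $r_*$ be the supremum of $\mathcal Q/\mathcal M$ over all such strings. We claim that

$$\mathfrak e\le r_*\le1 .\tag{3.11}$$

Exact forms do not contribute to $\mathcal Q$, so in (3.10) we may replace $H_1$ by $\alpha$ or by $\gamma$. Using $\alpha$, the upper bound follows from the Cauchy–Schwarz inequality and (2.6c).

For the lower bound we assume $\mathfrak e>0$ and use $\gamma$, closing up long orbits as in the theory of asymptotic cycles [19]. By (2.4), the flow of the vector field $w\gamma^m$ preserves the measure and is tangent to $\partial M$. Along an orbit $x'=w\gamma$ we set $p=T_Fw\,\xi$, which satisfies the constraint because $\xi\cdot\gamma=s=0$. The densities of charge and mass are

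$$\hat q=T_Fw\big(|\xi|^2+|\gamma|^2\big),\qquad \hat m=T_Fw^{3/2}\big(|\xi|^2+|\gamma|^2\big)^{1/2}.\tag{3.12}$$

Their averages obey $\langle\hat q\rangle=T_FN^2\mathfrak e^2$ and, by Cauchy–Schwarz, $\langle\hat m\rangle\le T_FN^2\mathfrak e$. For any $0\le r<\mathfrak e$, the number $\eta=\langle\hat q-r\hat m\rangle$ is thus positive.

Because the flow preserves the measure, the integral of $\hat q-r\hat m$ over an orbit segment of parameter length $\ell$ averages to $\eta\ell$ over starting points. Some segment therefore has integral at least $\eta\ell$. Close it with a path of bounded length on which $p=0$. This changes $\mathcal Q-r\mathcal M$ by an amount bounded independently of $\ell$. For large $\ell$ we get $\mathcal Q>r\mathcal M$, which proves (3.11).

Combining (3.11) with (2.14), we conclude that

$$\sqrt{1-r_*^2}\le\sqrt{\frac{2+\tau}{\lambda_1-8}}+2\nu\qquad(\lambda_1>8).\tag{3.13}$$

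Scale separation at weak backreaction thus forces fundamental strings to approach extremality.

If $\mathfrak e=1$, more is true. Then $y=0$ and $\gamma=\alpha$ by (2.10), so (2.6c) gives $\hat q=\hat m=T_Fw^2$ at every point. Each closed orbit or zero of $\alpha$ then supports strings with $\mathcal Q=\mathcal M$ exactly, for every winding number or momentum. The infimum of their classical energy is zero. This is the phenomenon behind AdS₂ fragmentation [20].

## 4 Examples from flux compactifications

### 4.1 An example in type IIA

The supersymmetric solution $\mathrm{AdS}_2\times S^2\times T^6$ of [3], which is also the main example in [1], has $H=0$, $\xi=0$ and $w=L^2$. It falls under case (i).

For any solution in this case with constant $w$ and no boundary, the function $u=y/w$ obeys $\mathcal Lu=2u$ and $w|du|^2=1-u^2$. Hence

$$\mathcal L\,P(u)=-(1-u^2)P''(u)+2uP'(u),\tag{4.1}$$

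and the Legendre polynomials $P_j(u)$ are exact eigenfunctions with $m^2L^2=j(j+1)$. In the present example they are the axisymmetric harmonics of a sphere of radius $L$. For a small torus one has $\lambda_1=2$, so the bound $\lambda_1\le2$ is sharp. Equation (4.1) shows that this tower is a consequence of supersymmetry, and that it is present even when $M$ contains no sphere.

### 4.2 The scale-separated type IIB vacua

The O1/O5 vacua of [2] live on $(T^7/\mathbb Z_2^3)\times S^1$, with smeared sources, constant warping and constant dilaton. They have $\xi=0$, and $H_1$ is a constant multiple of the one-form $d\theta$ on the circle. This electric flux is dual to their unbounded $H_7$ flux.

Case (iii) applies. On a supersymmetric branch with $\lambda_1>2$, we must have $\mathfrak e=1$ and $|H_1|=L$. The string-frame electric field $|H_1|/w$ is thus exactly $1/L$. By (i), no choice of RR or magnetic NSNS fluxes could take its place. These vacua also show that the alternative $\mathfrak e\to1$ in (iv) does occur.

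The $\theta$-circles are closed orbits of $\alpha$. If $\ell_\theta$ is their length, a string wound $j$ times has

$$\mathcal M=\mathcal Q=j\,T_F\,\ell_\theta\,L .\tag{4.2}$$

A scalar particle in AdS₂ has conformal dimension [21]

$$h=\tfrac12+\sqrt{\tfrac14+\mathcal M^2-\mathcal Q^2},$$

so (4.2) corresponds to $h=1$ for every $j$, up to worldsheet zero-point corrections. T-duality along the circle provides a check. As in section 3.2 of [12], it produces the locally AdS₃ metric $L^2[ds_2^2+(d\psi+\mathcal A)^2]$ and turns winding into momentum. The massless wave operator acting on $e^{iq\psi}$ gives $\mathcal M=\mathcal Q=q$, and hence exactly $h=1$.

These strings are BPS domain wall particles of the kind assumed in [1]. They are not light, since for a large circle their mass $jT_F\ell_\theta$ exceeds the string scale. This is compatible with the bound on the backreaction scale $|Q|$ found in [1], because the mass in the worldline action of that paper is $|Q|$ times the two-dimensional dilaton, which is large. The quantity that remains small is the global AdS₂ energy. The relation between these vacua and [1] is also discussed in section 7 of [2].

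### 4.3 General constraints on the internal space

If $\xi=0$, the Bianchi identity makes $H_1$ closed. Consequently $\mathfrak e=0$ on every space with $b_1(M)=0$ and no continuous isometry. By (ii), such a space cannot give a scale-separated vacuum at weak backreaction.

For smooth sources this criterion can be purely topological. A closed connected spin manifold with nonzero $\hat A$-genus admits no nontrivial circle action [22], so $\xi=0$ for every metric on it. Eight-manifolds of holonomy Spin(7), SU(4) and Sp(2) have $b_1=0$ and $\hat A=1,2,3$ respectively. The bounds (2.17) therefore hold on all of them, with any backreacted metric and any fluxes. In addition, appendix A shows that an AdS₂ vacuum cannot preserve exactly one supercharge. This closes the route suggested in [1].

At the opposite extreme, suppose that $M$ is a closed manifold, $\xi=0$ and $\mathfrak e=1$. Then $H_1=\alpha$ is closed and nowhere zero, so $M$ fibres over a circle [23]. By (iii), this is the case for every vacuum with $\xi=0$, co-closed $H_1$ and $\lambda_1>2$. The circle in the construction of [2] is thus required in this class.

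## 5 Discussion

We have replaced the domain wall argument of [1] with an inequality derived in ten dimensions. A supersymmetric AdS₂ vacuum of type II supergravity can be scale-separated at weak backreaction only if its electric NSNS and KK fields saturate the BPS bound. When both fields are absent and the sources are smooth, it has a KK mode of mass exactly $\sqrt2/L$. When the bound is approached in an orientifold, fundamental strings become extremal, so the charged particles postulated in [1] arise without a completeness hypothesis.

The analysis is classical and at two derivatives, and the strings are treated as probes. The result (3.11) concerns a supremum of charge-to-mass ratios. We obtained exactly extremal strings when $\mathfrak e=1$ and $\alpha$ has a closed orbit or a zero. For $\mathfrak e$ slightly below one we have no uniform bound on the energy $\sqrt{\mathcal M^2-\mathcal Q^2}$, because $\mathcal M$ can be large. It would be interesting to know whether localizing the O-planes in [2] lifts the tower (4.2).

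Vacua with $H_1\neq0$ and O-plane backreaction of order one obey (2.9), but are not excluded by it. Our proof also does not cover duality monodromies that mix the fundamental string with other branes, or eleven-dimensional solutions with no type IIA description. The latter deserve a separate study, since smooth supersymmetric AdS₄ solutions of M-theory with an unbounded gap have recently been found [24].

## A Supercharges on AdS₂

**Doublets.** For smooth horizons it is known that the number of supersymmetries is even [25]. The following short argument also applies in the presence of sources.

Killing spinors form a finite-dimensional representation of the algebra $\mathfrak{sl}(2,\mathbb R)$ of the $J_f$, which commutes with the Lie derivative $L_\xi$. Fix a point $P$ of AdS₂ and choose $f_0$ with $f_0(P)=1$ and $df_0(P)=0$. The vector $J_{f_0}-\xi$ vanishes on the fibre over $P$ and acts there as a unit boost of the AdS₂ plane. A Killing spinor is determined by its value at one point. Hence $L_{J_{f_0}}-L_\xi$ has eigenvalues $\pm\frac12$ on the space of Killing spinors.

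The operator $L_{J_{f_0}}$ represents a hyperbolic generator, so it is diagonalizable with real eigenvalues. The operator $L_\xi$ preserves the $L^2$ norm on the fibre over $P$, so it is diagonalizable with imaginary eigenvalues. Since the two commute, $L_\xi=0$ and all weights are $\pm\frac12$. The representation is therefore a sum of doublets, and the number of real supercharges is even.

**Bilinears.** The symmetric bilinears of one doublet form a $\xi$-invariant triplet of vector fields $X_f$, linear in $f$. Under the boost above, the triplet has weights $\pm1$, carried by $df(P)$, and $0$, carried by $f(P)$. The AdS₂ directions have weights $\pm1$ and the internal directions have weight $0$. Equivariance then forces

$$X_f=\rho\,k+\omega\,\nabla f+f\,v ,\tag{A.1}$$

where $\rho$ and $\omega$ are $\xi$-invariant functions and $v$ is a $\xi$-invariant vector on $M$. Lowering the index gives the form of $\tilde K$ in (3.3).

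For $X=K$ we impose the Killing equation. Its internal components say that $v$ is a Killing vector of $M$. The mixed and external components are

$$w\nabla\omega=\rho\,\xi-v,\qquad w\nabla\rho=\pm\omega\,\xi,\qquad2w\,\omega+v\cdot\nabla w=0 ,\tag{A.2}$$

where the sign is immaterial. Contracting the second equation with $\xi$ gives $\omega\,\xi=0$, so $\rho$ is constant. Then $w\nabla\omega$ is a Killing vector tangent to $\partial M$, and in particular it is divergence-free. Multiplying its divergence by $\omega$ and integrating shows that $\omega$ is constant. Hence $v=\rho\,\xi$, and the last equation gives $\omega=0$. Since $K\ne0$, we can normalize $\rho=1$, which proves $K=J_f$.

## B Derivation of the tower

Here we prove (2.16). Let $H_1=0$ and $\xi=0$, with $M$ without boundary. Set $u=y/N$ and $W=w/N$, so that

$$\mathcal Lu=2u,\qquad w|du|^2=W^2-u^2,\qquad\langle W^2\rangle=1,\qquad\langle W^4\rangle=\kappa .$$

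Pairing the first equation with $u$ gives $\langle u^2\rangle=\frac13$. Pairing it with $\mathrm{sgn}(u)\int_0^{|u|}G$, for any bounded piecewise continuous function $G$, gives

$$\big\langle G(|u|)\,(W^2-u^2)\big\rangle=\int_0^\infty G(t)\,S(t)\,dt,\qquad S(t)=2\big\langle|u|\,\mathbf 1_{|u|>t}\big\rangle .\tag{B.1}$$

We have $S(t)\le S_+\equiv2/\sqrt3$ for all $t$. For $t\le a\equiv1/\sqrt{12}$, Hölder's inequality and $|u|\le W$ give

$$\tfrac14\le\big\langle u^2\mathbf 1_{|u|>t}\big\rangle\le\big(S(t)/2\big)^{2/3}\kappa^{1/3},$$

so that $S(t)\ge S_-\equiv1/(4\sqrt\kappa)$.

Divide $(0,a)$ into $2(k+1)$ open intervals of length $\delta=a/(2k+2)$. At least $k+1$ of these intervals $I$ satisfy $\langle W^4\mathbf 1_{|u|\in I}\rangle\le\kappa/(k+1)$. For each such $I=(t_0,t_0+\delta)$, let $\psi=\sin\big(\pi(|u|-t_0)/\delta\big)$ where $|u|\in I$, and $\psi=0$ elsewhere. From (B.1) and the Cauchy–Schwarz inequality,

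$$\|d\psi\|^2\le\frac{\pi^2S_+}{2\delta},\qquad\Big(\frac{S_-\delta}{2}\Big)^2\le\langle\psi^2W^2\rangle^2\le\langle\psi^2\rangle\,\frac{\kappa}{k+1}.\tag{B.2}$$

These $k+1$ functions are nonzero on disjoint sets, so the min–max principle yields

$$\lambda_k\le\frac{2\pi^2S_+\,\kappa}{(k+1)\,S_-^2\,\delta^3}=12288\,\pi^2\kappa^2(k+1)^2 ,\tag{B.3}$$

which implies (2.16). The test functions depend only on $|y|$, so they are even under the orientifold involution.
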